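\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\hS}{\hat S}
\newcommand{\hN}{\hat N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
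\newcommand{\one}{\mathbf 1}
\newcommand{\rev}{\mathrm{rev}}

\title{Classification of super-modular categories of rank $8$ and $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify super-modular categories of rank $8$ up to ribbon equivalence, assuming neither unitarity nor any bound on fusion multiplicities or dimensions. Exactly $27$ are prime, and $11$ of these are unitary. In the same generality we determine all $S$-matrices in rank $10$. We also classify the super-modular categories with transitive Galois action in every rank, which proves a conjecture of Ng, Wang and Zhang. The proofs use no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

A super-modular category is a ribbon fusion category whose M\"uger center is generated by a fermion. Such categories describe the anyons of fermionic topological phases \cite{16fold,LKW}. Together with modular categories, they are what remains of a unitary braided fusion category once the Tannakian part of its M\"uger center is removed \cite{DGNO}. There are finitely many of each rank \cite{JMNR}, and one would like to list those of small rank.

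The lists known to be complete stop at rank $6$ \cite{BGNPRW}. In rank $8$, Bruillard, Plavnik, Rowell and Zhang \cite{BPRZ} found three families of prime unitary examples. They showed that no other fusion rules occur if the naive fusion multiplicities and the dimensions are bounded by $14$. Later work has been computational. Cho, Kim, Seo and You \cite{CKSY} built candidate data up to rank $10$ from congruence representations, and their two new families were realized by Rowell, Solomon and Zhang \cite{RSZ}. A recent numerical search \cite{Atlas} reaches rank $26$. As their authors point out, neither search proves that its list is complete.

Here we remove the bounds of \cite{BPRZ}, drop unitarity, and determine the categories themselves. The notation for the examples is collected in the Appendix.

\begin{theorem}\label{main8}
Every super-modular category of rank $8$ is ribbon equivalent to one of the following.
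\begin{enumerate}
\item $\MM\boxtimes\sVec$ with $\MM$ modular of rank $4$, or $\MM\boxtimes\PP$ with $\MM$ modular of rank $2$ and $\PP$ a Galois conjugate of $\PSU(2)_6$.
\item A Galois conjugate of $\PSU(2)_{14}$ ($8$ categories, $2$ unitary).
\item $\PP\boxtimes_{\sVec}\tilde\PP$ with $\PP,\tilde\PP$ Galois conjugates of $\PSU(2)_6$ ($3$ categories, $1$ unitary).
\item $\langle z\boxtimes\psi\rangle'\subset\MM\boxtimes\II$, with either of its two spherical structures, where $\MM$ is $\SU(2)_4$ or its reverse and $\II$ is an Ising category ($16$ categories, $8$ unitary).
\end{enumerate}
The prime ones are the $27$ categories in (2), (3) and (4).
\end{theorem}

Modular categories of ranks $2$ and $4$ are treated in \cite{RSW,NRWW}. Our method also settles the next rank at the level of $S$-matrices.

\begin{theorem}\label{main10}
Let $\BB$ be super-modular of rank $10$. Up to relabeling, Galois conjugation and change of spherical structure, the matrix $\hS$ of its fermionic quotient is either the $S$-matrix of a rank $5$ modular category or the $\hS$-matrix of one of the following:
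\begin{enumerate}
\item $\PSU(2)_{18}$;
\item $\langle z\boxtimes\psi\rangle'\subset\SO(5)_2\boxtimes\II$;
\item $\langle z\boxtimes\psi\rangle'\subset\SU(2)_4\boxtimes\CC(\Z/4,q)$;
\item one of the two categories constructed in \cite{RSZ} from near-group centers.
\end{enumerate}
\end{theorem}

This determines the naive fusion rules in rank $10$, but not all the categories. In particular, we do not know how many categories share the matrices in (4).

One of the cases left open in \cite{BPRZ} is that of a transitive Galois action, and this we can treat in every rank. Ng, Wang and Zhang \cite{NWZ} proved that the transitive modular categories are the Deligne products of Galois conjugates of $\PSU(2)_{p-2}$ over distinct primes $p\ge5$. The next result proves their conjecture on the super-modular case \cite[Section 7]{NWZ}.

\begin{theorem}\label{maintrans}
A super-modular category is transitive if and only if it is ribbon equivalent to $\MM\boxtimes\PP$, where $\MM$ is a transitive modular category and $\PP$ is $\sVec$ or a Galois conjugate of $\PSU(2)_{2^n-2}$ with $n\ge3$.
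\end{theorem}

We sort the cases by Galois group, as in \cite{RSW,BPRZ}, and use the congruence representation of \cite{BRWZ}, as in \cite{CKSY}. That representation is available because minimal nondegenerate extensions exist \cite{JFR}; we show that they can be made modular without unitarity. At odd primes the representation is controlled by known tables, and in the transitive case we follow the idea of minimal representations from \cite{NWZ}. At the prime $2$ a single identity, \eqref{rel} below, replaces the tables.

Section \ref{prelim} sets up these tools. Section \ref{class} determines the $\hS$-matrices and proves Theorem \ref{main10}. Section \ref{fusion} passes from matrices to categories and proves Theorems \ref{main8} and \ref{maintrans}.

\section{Preliminaries}\label{prelim}

\subsection{Super-modular categories}
We work over $\C$ and refer to \cite{EGNO} for background. A ribbon fusion category $\BB$ is \textbf{super-modular} if its M\"uger center is $\sVec=\langle f\rangle$, with $d_f=1$ and $\theta_f=-1$. Unitarity is not assumed. We call $\BB$ \textbf{split} if $\BB\simeq\MM\boxtimes\sVec$ with $\MM$ modular, and \textbf{prime} if it has no nontrivial modular subcategory. A pointed $\BB$ is split \cite[Corollary A.19]{DGNO}.

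We write $\DD'$ for the centralizer of $\DD$. If $\DD\subset\BB$ is modular, then $\BB\simeq\DD\boxtimes\DD'$ \cite[Theorem 3.13]{DGNO}. If $\DD$ is super-modular, then so is $\DD'$, and $\BB\simeq\DD\boxtimes_{\sVec}\DD'$ \cite[Proposition 4.3]{DNO}. A simple object $X$ centralizes a fusion subcategory $\DD$ if and only if $S_{X,Y}=d_Xd_Y$ for all simple $Y\in\DD$. When dimensions are positive, this criterion also applies to a single $Y$.

\subsection{Spin modular categories}
By \cite{JFR}, $\BB$ has a \textbf{minimal extension}: a nondegenerate braided fusion category $\CC=\BB\oplus\CC_1$ in which $\BB=\langle f\rangle'$. Objects of $\CC_1$ are called odd.

Let $\mathcal N$ be a minimal extension of $\sVec=\langle\psi\rangle$. The local modules over $\one\oplus(f\boxtimes\psi)$ in $\CC\boxtimes\mathcal N$ form another minimal extension of $\BB$; we say that it is obtained by \textbf{stacking}. For odd simple objects $\alpha\in\CC$ and $\nu\in\mathcal N$, the image of $\alpha\boxtimes\nu$ is simple unless $f\boxtimes\psi$ fixes it. In that case it is a sum of two simple objects of equal Frobenius--Perron dimension.

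For pseudo-unitary $\BB$ the following lemma is \cite[Corollary 1.2]{JFR}.

\begin{lemma}\label{ext}
Every super-modular category $\BB$ has a minimal extension that is modular, with twist extending that of $\BB$.
\end{lemma}

\begin{proof}
If $f$ fixes every odd simple object, stacking with an Ising category divides their Frobenius--Perron dimensions by $\sqrt2$. This can happen only finitely often. So we may assume that $f\beta\not\cong\beta$ for some odd simple $\beta$.

The tensor product gives a surjective braided functor
\[F\colon(\BB\boxtimes\BB^{\rev})\oplus(\CC_1\boxtimes\CC_1^{\rev})\longrightarrow\ZZ(\BB),\]
which is the de-equivariantization by the boson $f\boxtimes f$ \cite{GNN}. Hence $F(\alpha\boxtimes\beta)$ and $F(\alpha\boxtimes\beta^*)$ are simple for all odd simple $\alpha$. Let $\theta_\alpha$ and $\theta'_\alpha$ be their twists in the modular category $\ZZ(\BB)$.

Apply the balancing axiom to $F(X\boxtimes\one)\otimes F(\alpha\boxtimes\beta)$ for simple $X\in\BB$. Apply it also to $F(\alpha\boxtimes\beta)\otimes F(\alpha'\boxtimes\beta^*)$, and restrict to the summand $\one\subset\beta\otimes\beta^*$. Since $F$ is faithful, we obtain
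\[\theta_{X\otimes\alpha}=\theta_X\theta_\alpha\,c_{\alpha,X}c_{X,\alpha},\qquad
\theta_{\alpha\otimes\alpha'}=\lambda\,\theta_\alpha\theta'_{\alpha'}\,c_{\alpha',\alpha}c_{\alpha,\alpha'}\]
for a constant $\lambda\neq0$. Exchanging $\alpha$ and $\alpha'$ shows that $\theta'=\mu\theta$ for a constant $\mu$. After multiplying $\theta$ by $\sqrt{\lambda\mu}$ on $\CC_1$, the balancing axiom holds throughout $\CC$. Duality in $\ZZ(\BB)$ gives $\theta_\alpha=\mu\theta_{\alpha^*}$, so it remains to show that $\mu=1$. As $\theta_{f\alpha}=\theta_\alpha$, it suffices to find $\alpha$ with $\alpha^*\in\{\alpha,f\alpha\}$.

Call a simple $Y\in\ZZ(\BB)$ even if it centralizes $f$, and odd otherwise. The $S$-matrix of $\ZZ(\BB)$ commutes with charge conjugation. It maps the span of the vectors $e_Y-e_{fY}$, $Y$ even, isomorphically onto the span of the vectors $e_Y+e_{fY}$, $Y$ odd. For even $Y$ we have $\theta_{fY}=-\theta_Y$, so $Y^*\not\cong fY$. Thus charge conjugation has positive trace on the first space, hence on the second. So $Y^*\in\{Y,fY\}$ for some odd $Y$. This $Y$ is a summand of some $F(\alpha\boxtimes\beta')$ with $\alpha,\beta'$ odd, and then $\alpha^*\in\{\alpha,f\alpha\}$.
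\end{proof}

\subsection{Fermionic quotient}
Since $\theta_{fX}=-\theta_X$, the simple objects of $\BB$ can be listed as $X_i,fX_i$ for $0\le i<r$, where $X_0=\one$ and the set of the $X_i$ is closed under duality. Put
\[S_{ij}=S_{X_i,X_j},\qquad \hS=(S_{ij}),\qquad \Delta=\sum_id_i^2,\qquad s=\hS/\sqrt\Delta.\]
The \textbf{naive fusion rules} $\hN_{ij}^k=N_{ij}^k+N_{ij}^{fk}$ define a ring with basis $x_0,\dots,x_{r-1}$.

The following facts are in \cite{BGNPRW}, and by Lemma \ref{ext} they hold without unitarity. The $d_i$ are nonzero and totally real. The matrix $s$ is symmetric and unitary, and $s^2$ is the duality permutation. The characters of the naive fusion ring are $\chi_i(x_j)=S_{ij}/d_i$, and one of them is $\FPdim$. Their values are algebraic integers, and so are the numbers
\begin{equation}\label{codeg}
\Delta/d_i^2=1/s_{0i}^2=\sum_j|\chi_i(x_j)|^2 .
\end{equation}
If $\BB$ is self-dual, then
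\begin{equation}\label{verl}
\hN_{ij}^k=\frac1\Delta\sum_m\frac{S_{im}S_{jm}S_{km}}{d_m},\qquad
\theta_i\theta_jS_{ij}=\sum_k(N_{ij}^k-N_{ij}^{fk})\theta_kd_k .
\end{equation}

A \textbf{sign change} replaces $S_{ij}$ by $\epsilon_i\epsilon_jS_{ij}$, where $\epsilon_i=\pm1$ and $\epsilon_0=1$. It multiplies $\hN_{ij}^k$ by $\epsilon_i\epsilon_j\epsilon_k$, so it preserves integrality but not positivity. If the matrices of two categories differ by a sign change, positivity forces $\epsilon$ to be a grading. A change of spherical structure then removes the difference.

\subsection{Galois symmetries and the congruence representation}
Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $h(\ell)=\diag(\ell,\ell^{-1})$. For $\ell\in\hat\Z^\times$, let $\sigma_\ell$ be the automorphism raising roots of unity to the power $\ell$.

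We use \cite[Theorem II]{DLN}. For a modular category, the normalized $S$-matrix and a scalar multiple of the $T$-matrix define a continuous representation of $\SL_2(\hat\Z)$. In it, $h(\ell)$ acts by the signed permutation matrix that implements $\sigma_\ell$ on the normalized $S$-matrix.

Apply this to the extension in Lemma \ref{ext}. As in \cite{BRWZ}, the span $V$ of the vectors $e_i=(e_{X_i}+e_{fX_i})/\sqrt2$ is stable under $\fs$ and $\ft^2$. These two elements topologically generate $\Gamma_2\times\prod_{p>2}\SL_2(\Z_p)$, where $\Gamma_2\subset\SL_2(\Z_2)$ is a pro-$2$ group of index $3$. We obtain a unitary representation $\rho$ of this group on $V$, with
\[\rho(\fs)=s,\qquad\rho(\ft^2)=t=\diag(t_i),\qquad t_i=t_0\theta_i^2 .\]
The matrices $G_\ell=\rho(h(\ell))$ are signed permutation matrices, and
\begin{equation}\label{gal}
\sigma_\ell(s)=G_\ell s=sG_\ell^{-1},\qquad G_\ell tG_\ell^{-1}=t^{\ell^2}.
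\end{equation}

The underlying permutations $\hat\sigma_\ell$ satisfy $\sigma_\ell\circ\chi_i=\chi_{\hat\sigma_\ell(i)}$. They form an abelian group $\Gal(\BB)\cong\Gal(\Q(\hS)/\Q)$, in which complex conjugation is the duality. If $\hat\sigma_\ell$ is trivial, then $G_\ell=\pm1$. We call $\BB$ \textbf{transitive} if $\Gal(\BB)$ is transitive. In coordinates, \eqref{gal} says that for suitable signs $\varepsilon_i$
\begin{equation}\label{sym}
\varepsilon_iS_{\hat\sigma_\ell(i),j}=\varepsilon_jS_{i,\hat\sigma_\ell(j)},\qquad t_{\hat\sigma_\ell(i)}=t_i^{\ell^2}.
\end{equation}
So if $t_i$ has order $n$, the number of squares in $(\Z/n)^\times$ is at most the size of the orbit of $i$. We call this the \textbf{orbit bound}.

Let $\rho_p$ be the restriction of $\rho$ to the factor at $p$. The $\rho_p$ commute with each other, and $\tau_p=\rho_p(\ft^2)$ is the $p$-primary part of $t$. For odd $p$, the representation $\rho_p$ factors through $\SL_2(\Z/n)$, where $n$ is the order of $\tau_p$. We call $\ell$ \textbf{local at $p$} if $\ell\in\Z_p^\times\subset\hat\Z^\times$. If $p$ is odd and $\tau_p$ is scalar, then $\rho_p$ is a character, and $G_\ell=1$ for all $\ell$ local at $p$.

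Put $\tau=\tau_2$ and $\tau'=s\tau s^{-1}$. For $x,y\in\Z_2$ and $\ell=1-4xy$ we have
\[\begin{pmatrix}1&2x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2y&1\end{pmatrix}
=\begin{pmatrix}1&0\\-2y/\ell&1\end{pmatrix}h(\ell)\begin{pmatrix}1&2x/\ell\\0&1\end{pmatrix}.\]
Therefore, with $\ell$ regarded as local at $2$,
\begin{equation}\label{rel}
\tau^x\tau'^{\,y}=\tau'^{\,y/\ell}\,G_\ell\,\tau^{x/\ell},\qquad \ell=1-4xy .
\end{equation}

We need the following facts on irreducible representations of odd level; see \cite{NW} or the tables in \cite{NRWW}. Matrix entries refer to an orthonormal eigenbasis of $\ft$.
\begin{enumerate}
\item[(R1)] For $\SL_2(\F_3)$ the dimensions are $1,2,3$. In dimension $2$ the diagonal entries of $\fs$ have modulus $1/\sqrt3$. In dimension $3$ the off-diagonal entries have modulus $2/3$.
\item[(R2)] For $\SL_2(\F_5)$ the faithful ones have dimensions $2,2,4,6$, and the others have dimensions $1,3,3,4,5$. In dimensions $2$ and $3$ the eigenvalues of $\ft$ are $\{\zeta^{\pm1}\}$ and $\{1,\zeta^{\pm1}\}$ for a primitive fifth root of unity $\zeta$, and they determine the representation. In dimensions $4$ and $5$ they are the primitive fifth roots and all fifth roots, respectively.
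\item[(R3)] In level $7$ or $9$, a representation of dimension at most $5$ has dimension $3$ or $4$. Three of the eigenvalues of $\ft$ have order equal to the level. In dimension $4$, let $z$ be the remaining eigenvector. Then $|\langle z,\fs z\rangle|^2$ is $1/7$ in level $7$ and $0$ in level $9$, and the other three entries of $\fs z$ have equal modulus. The two $4$-dimensional representations of level $7$ are complex conjugate.
\end{enumerate}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] No proper nonzero coordinate subspace of $V$ is stable under $s$.
\item[(b)] Let $U$ be an $s$-stable subspace of odd dimension, defined over $\Q$, on which $s^2=1$ and every $G_\ell$ is scalar. Then $G_\ell=1$ on $U$, and $s|_U$ is rational.
\item[(c)] If $U$ is $\rho$-stable, $s^2=1$ on $U$ and $t|_U$ is scalar, then every $G_\ell$ is trivial on $U$.
\item[(d)] Let $U$ be a $\rho$-stable plane on which $t^{24}=1$ and $t$ is not scalar. Suppose that $s|_U=\left(\begin{smallmatrix}\kappa&\kappa'\\\kappa'&-\kappa\end{smallmatrix}\right)$ in an orthonormal eigenbasis of $t$, with real entries, $\kappa'\ne0$ and $\kappa^2\in\Q$. Then $\kappa^2\in\{0,\frac13,\frac12\}$.
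\item[(e)] If $r$ is odd, then $\tau^8=1$ on some nonzero $\rho$-stable subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $se_0$ has no zero coordinate, and $s$ is unitary.

(b) The trace of $s|_U$ is an odd integer. Now apply \eqref{gal}.

(c) The claim is clear for $\ell$ local at an odd prime. On $U$ we have $\tau=\tau'$, and $\tau^8=1$ by \eqref{gal}. So \eqref{rel} gives $G_\ell=\tau^{-4xy(x+y)/\ell}=1$ for $\ell\equiv1\pmod4$ local at $2$. These elements and the global $-1$ generate $\hat\Z^\times$, and $G_{-1}=s^2=1$.

(d) The plane is irreducible. So it is a character times a representation of $\SL_2(\F_3)$ or of $\Gamma_2$. In the first case use (R1). In the second, the projective image is a dihedral $2$-group in $\SO(3)$, and $\kappa$ is the cosine of the angle between the axes of $s$ and $t$. This angle is a multiple of $\pi/2^n$ for some $n$, so $\kappa^2\in\{0,\frac12\}$.

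(e) Irreducible representations of $\Gamma_2$ have $2$-power dimension, so $\rho_2$ has one-dimensional constituents. Take their sum and use \eqref{gal}.
\end{proof}

\begin{lemma}\label{split}
Suppose that $\hS$ and $\diag(\theta_i^2)$ are proportional to $W(\fs)$ and $W(\ft^2)$ for a representation $W$ of $\SL_2(\Z/n)$ with $n$ odd, and that the $\theta_i^2$ are distinct. Then $\BB$ is split. In particular, $\BB$ is split if $\tau_p$ has $r$ distinct eigenvalues for some odd $p$.
\end{lemma}

\begin{proof}
As the $\theta_i^2$ are distinct, $\BB$ is self-dual. The matrix $W(\ft)$ is a power of $W(\ft^2)$, so it is diagonal. We can therefore choose the representatives $X_i$ so that $\Theta=\diag(\theta_i)$ is proportional to $W(\ft)$. Then $(s\Theta)^3$ is scalar, and $\Theta s\Theta$ is proportional to $s\Theta^{-1}s$. Thus $\Theta s\Theta$ has simple spectrum and is diagonalized by $s$.

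Let $N_k^-$ be the matrix of multiplication by $X_k$ in the commutative ring $K_0(\BB)/(1+f)$. By \eqref{verl}, $\Theta\hS\Theta=\sum_k\theta_kd_kN_k^-$. Each $N_k^-$ commutes with this matrix, so it is diagonalized by $s$, as is $\hN_k$. Both send $e_0$ to $e_k$, and $se_0$ has no zero coordinate. Hence $N_k^-=\hN_k$. This means that the $X_i$ span a fusion subcategory, and it is modular.

For the last statement, the $\rho_q$ with $q\ne p$ commute with $\tau_p$, so they are diagonal. Then row $0$ of $\rho_p(\fs)$ has no zero entry. The $\rho_q$ commute with this matrix, so they are scalar.
\end{proof}

\section{Classification of super-modular categories by rank}\label{class}

\subsection{Main results}
In this section we prove Theorem \ref{main10} and the following two statements.

\begin{theorem}\label{Strans}
A transitive super-modular category is equivalent to $\MM\boxtimes\PP$ with $\MM$ transitive modular. Here either $\PP=\sVec$, or the $\hS$-matrix of $\PP$ is Galois conjugate to that of $\PSU(2)_{4r-2}$ for a power of two $r\ge2$.
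\end{theorem}

\begin{theorem}\label{S8}
Let $\BB$ have rank $8$ and not be transitive. Up to relabeling, one of the following holds.
\begin{itemize}
\item $\Gal(\BB)$ fixes $0$, and $\BB$ is pointed.
\item $\Gal(\BB)=\langle(012)\rangle$, and $\BB$ is split.
\item $\Gal(\BB)=\langle(01)(23)\rangle$. Either $\BB$ is split, or $x_j^2=1+nx_j$ and $S_{jj}=-1$ for some $j$ and $n$.
\item $\Gal(\BB)$ contains $(01)$, and
\begin{equation}\label{meta}
\hS=\begin{pmatrix}1&1&2&c\\1&1&2&-c\\2&2&-2&0\\c&-c&0&0\end{pmatrix},\qquad c^2=6 .
\end{equation}
\end{itemize}
\end{theorem}

The four conditions on $\Gal(\BB)$ cover all intransitive abelian subgroups of $\mathfrak S_4$. For unitary categories the first and last cases were treated in \cite{BPRZ}.

\subsection{Transitive Galois actions}

\begin{proof}[Proof of Theorem \ref{Strans}]
After a Galois conjugation we may assume $\chi_0=\FPdim$. The group $\Gal(\BB)$ acts regularly and $\chi_0$ is real, so $s$ is real and $s^2=1$. The eigenvalues of $t$ are the numbers $t_0^{\ell^2}$.

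\emph{Step 1: odd primes.} Let $\tau_p$ have order $p^k>1$, with $p$ odd. Suppose $k\ge2$. The kernel of $\SL_2(\Z/p^k)\to\SL_2(\Z/p^{k-1})$ is the abelian group $\mathfrak{sl}_2(\F_p)$. Pick a character of it that occurs in $V$, and evaluate it on the conjugates of $\ft^{p^{k-1}}$. The values are $e^{2\pi iQ(v)/p}$ for $0\ne v\in\F_p^2$, where $Q$ is a binary quadratic form. All of them are eigenvalues of $\rho_p(\ft^{p^{k-1}})$. But $Q$ either is isotropic or represents every nonzero element, whereas the exponents of the eigenvalues lie in one nonzero square class. So $k=1$.

By the character table of $\SL_2(\F_p)$, exactly one irreducible representation has its $\ft$-eigenvalues in a given nonzero square class, and these eigenvalues are simple. Hence $V=U\otimes W$, where $U$ is a representation of $\Gamma_2$ and $W$ is an irreducible representation of $\SL_2(\Z/m)$, with $m$ odd and squarefree.

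\emph{Step 2: $t$ has simple spectrum.} Suppose $t_0^{\ell^2}=t_0$. We must show that $G_\ell$ is scalar, and we treat the local components of $\ell$ separately. At $p\mid m$ we have $\ell\equiv\pm1\pmod p$, so this component acts on $W$ by a scalar. Since the global $-1$ acts by $s^2=1$, the element $-1$ local at $2$ also acts by a scalar.

Let $2^e$ be the larger of $8$ and the order of $\tau$. It remains to consider $\ell\equiv1\pmod{2^{e-1}}$ local at $2$. Write $\ell=1-4xy$ with $x=2^{e-3}$. Odd squares are $1$ modulo $8$, so $\tau^x$ is scalar. By \eqref{rel}, $G_\ell$ is a scalar multiple of $\tau'^{\,y(1-1/\ell)}$. This is scalar because $x$ divides $1-1/\ell$.

\emph{Step 3: factorization.} By Step 2, the basis vectors are pure tensors. Index them by pairs $(i,j)$, and choose orthonormal eigenbases with $e_{(i,0)}=u_i\otimes w_0$ and $e_{(0,j)}=u_0\otimes w_j$. Then $\chi_{(k,l)}(x_{(i,0)})=s'_{ki}/s'_{k0}$, where $s'$ is the matrix of $\fs$ on $U$. Since $s'$ is invertible, $X_{(k,l)}$ centralizes all the $X_{(i,0)}$ exactly when $k=0$.

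So the labels $(0,j)$ span a super-modular subcategory. By Lemma \ref{split} it has the form $\MM\boxtimes\sVec$. Thus $\BB\simeq\MM\boxtimes\PP$, where $\PP=\MM'$ has the labels $(i,0)$. Both factors are transitive, and the twists of $\PP$ have $2$-power order.

We replace $\BB$ by $\PP$ and assume $r>1$. Now $\tau_p$ is scalar for odd $p$, so the entries of $s$ lie in a cyclotomic field of $2$-power conductor. Moreover $r$ is a power of two, $\tau$ has simple spectrum and order $8r$, and $\tau^r$ is scalar.

\emph{Step 4: $2rs_{00}^2$ is an algebraic integer.} Taking $x=2r$ in \eqref{rel} shows that $G_\ell=1$ for $\ell\equiv1\pmod{8r}$ local at $2$. By \eqref{rel} again, $\tau^x$ and $\tau'^{\,y}$ commute whenever $2r\mid xy$.

Fix powers of two with $xy=2r$ and $x\le y\le2x$, and let
\[A=\left\{\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\SL_2(\Z_2):\ \alpha\equiv1\ (4x),\ \ \beta\equiv0\ (2x),\ \ \gamma\equiv0\ (2y)\right\}.\]
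Direct multiplication shows that $A$ is a group normalized by $\ft^2$ and $\fs\ft^2\fs^{-1}$. Its image is generated by $\tau^x$, $\tau'^{\,y}$ and the $G_\ell$ with $\ell\equiv1\pmod{4x}$. These commute, by \eqref{gal} and because $r\mid x^2$.

Let $\lambda$ be the eigenvalue of $\tau$ on $e_0$, and let $E$ be the projection onto $\C e_0$. Let $P$ and $P'$ be the spectral projections of $\tau^x$ for $\lambda^x$ and of $\tau'^{\,y}$ for $\lambda^y$. Then
\[E=\frac1x\sum_{j=0}^{x-1}(\tau/\lambda)^jP,\qquad sEs=\frac1y\sum_{k=0}^{y-1}P'(\tau'/\lambda)^k,\]
and so
\[2rs_{00}^2=xy\tr(EsEs)=\sum_{j,k}\lambda^{-j-k}\tr(PP'\tau'^{\,k}\tau^j).\]
Here $PP'$ projects onto a sum of joint eigenspaces of $\rho_2(A)$, and $\tau'^{\,k}\tau^j$ has finite order and permutes the joint eigenspaces. Each trace is therefore a sum of roots of unity.

\emph{Step 5: the dimensions.} We use an averaging argument in the style of Cassels \cite{Cas}. The number $\beta=\sqrt{2r}\,s_{00}$ is a real element of some $\Z[\zeta_{2^k}]$. The conjugates of $s_{00}^2$ are the $s_{0j}^2$, which sum to $1$. So the conjugates of $|\beta|^2$ have mean $2$. This mean is the sum of the squares of the coordinates of $\beta$ in the power basis. Hence $\beta$ is a sum of two roots of unity, and $\beta^2=2+\xi+\xi^{-1}$ with $\xi$ of $2$-power order.

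Let $\sigma_{(j)}$ be the automorphism of $\Q(\hS)$ taking $\chi_0$ to $\chi_j$. Then
\begin{equation}\label{Sd}
S_{ij}=d_j\,\sigma_{(j)}(d_i),\qquad\sigma_{(j)}(\Delta)=\Delta/d_j^2 .
\end{equation}
Since $\hS$ is invertible, the first formula shows that the $d_i$ are distinct. So $\beta^2$ has degree $r$, and $\xi$ has order $4r$. As $s_{00}$ is the smallest of the $s_{0j}$, after relabeling we get
\[d_j=\frac{\sin((2j+1)\pi/4r)}{\sin(\pi/4r)},\qquad0\le j<r .\]
These are the dimensions of the transitive category $\PSU(2)_{4r-2}$, and by \eqref{Sd} they determine $\hS$.
\end{proof}

\subsection{Three lemmas for ranks $8$ and $10$}

\begin{lemma}\label{integral}
If $2\le r\le5$ and $\Gal(\BB)$ fixes $0$, then $\BB$ is pointed.
\end{lemma}

\begin{proof}
The $d_i$ are integers and $d_i^2\mid\Delta$. By \eqref{codeg}, $\sum_j\FPdim(x_j)^2\le\Delta$, so $\FPdim(x_j)=|d_j|$. Let $e=\max|d_i|$ and write $\Delta=ke^2$ with $2\le k\le r$. If $k=r$, then $\BB$ is pointed. Suppose $k<r$.

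If $k=4$, each $d_i$ divides $2e$. Then $3/4$ is a sum of four terms $1/m^2$ with $m\ge2$, which is impossible.

If $k$ is $2$ or $3$, each $d_i$ divides $e$. Then $k-1$ is a sum of $r-1$ terms $1/m^2$, not all equal to $1$. This forces $r=5$ and dimensions $1,1,1,1,2$. The four invertible elements give $\sum_j|\chi_4(x_j)|^2\ge4$, whereas $\Delta/d_4^2=2$.
\end{proof}

\begin{lemma}\label{three}
Suppose $r\le5$ and $\Gal(\BB)$ has an orbit $O$ of size $3$. Then, for $p=7$ or $p=3$, the eigenvalues of $\tau_p$ on $O$ are distinct and have order $7$ or $9$ respectively. Its other eigenvalues have order dividing $3$.
\end{lemma}

\begin{proof}
Some $\ell$, local at a prime $p$, acts on $O$ as a $3$-cycle. So $p=3$ or $p\equiv1\pmod3$. The order of $G_\ell$ is divisible by $3$, so $\tau_p^3\neq1$. Now apply the orbit bound.
\end{proof}

\begin{lemma}\label{transp}
Suppose $(01)\in\Gal(\BB)$ and $r\ge4$, and put $a=d_1$. Then $a$ is a unit and $S_{11}=1$. There are signs $\eta_k$, for $k\ge2$, such that
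\[S_{1k}=\eta_kd_k,\qquad S_{kl}=0\ \text{ if }\eta_k\ne\eta_l,\qquad2a+\sum_{k\ge2}\eta_kd_k^2=0 .\]
If all $\eta_k$ equal $\eta$, then $r=4$ and $d_2^2=d_3^2=-\eta a$.
\end{lemma}

\begin{proof}
Equation \eqref{sym} at $(0,2)$ and $(1,2)$ gives $\varepsilon_0=\varepsilon_1$, and then it gives the stated entries with $\eta_k=\varepsilon_0\varepsilon_k$. The last equation is the orthogonality of rows $0$ and $1$. Also $1/a=\chi_1(x_1)$ is integral.

If all $\eta_k$ equal $\eta$, the numbers $-\eta d_k^2/a$ are totally positive algebraic integers with sum $2$. The conjugates of such a number have mean at least $1$, with equality only for the number $1$.
\end{proof}

\subsection{$\hS$-matrices for rank $8$}
We prove Theorem \ref{S8}. The first case is Lemma \ref{integral}. The second follows from Lemmas \ref{three} and \ref{split}. For the other two, write $(d_1,d_2,d_3)=(a,b,c)$.

\begin{lemma}
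If $r=4$ and $(01)\in\Gal(\BB)$, then $\hS$ is the matrix \eqref{meta}.
\end{lemma}

\begin{proof}
Let $\sigma$ induce $(01)$. Suppose first that $\eta_2=\eta_3=\eta$. Then $\sigma(b)=\eta b/a=-1/b$, so $b$ is irrational. After a sign change, $c=b$. Unitarity of $s$ gives
\[S_{22}+S_{23}=b^2-1,\qquad|S_{22}|^2+|S_{23}|^2=1+b^4 .\]
If $\BB$ is self-dual, then $S_{22}\in\{b^2,-1\}$. So $\chi_2(x_2)\in\{b,-1/b\}$ is not fixed by $\sigma$, a contradiction.

Otherwise $X_3=X_2^*$, no sign change was needed, and $x_2^2=\alpha x_1+\beta x_2+\gamma x_3$ with nonnegative integer coefficients. Applying $\chi_0$ gives $b(1+\alpha\eta)=\beta+\gamma$, so $x_2^2=x_1$. Then $|S_{22}|^2=|S_{23}|^2=b^2$. Hence $b^2=1$, again a contradiction.

So we may take $\eta_2=1$ and $\eta_3=-1$, and $\BB$ is self-dual. Orthogonality with row $0$ gives
\[\chi_2=(1,1,-u,0),\qquad\chi_3=(1,-1,0,v),\qquad u=\frac{1+a}b,\quad v=\frac{a-1}c .\]
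These two characters are not conjugate, so $u,v\in\Z$. Put $w=b^2/a$. From $\Delta=b^2(u^2+2)=c^2(v^2+2)$ and $c^2=b^2+2a$ we obtain
\[w(u^2-v^2)=2(v^2+2).\]
The equation $0=\chi_2(x_3^2)=1+\hN_{33}^1-u\hN_{33}^2$ shows that $u>0$. By \eqref{verl}, $\hN_{22}^2=u(w-u^2)/(u^2+2)$, so $w\ge u^2$. Thus $m=u^2-v^2$ is positive and $u^2m\le2(u^2-m+2)$, which means $m\le2$. Therefore $u=1$ and $v=0$. This gives $a=1$, $b=2$ and $c^2=6$.
\end{proof}

\begin{lemma}
If $r=4$ and $\Gal(\BB)=\langle(01)(23)\rangle$, then $\BB$ is split, or $x_j^2=1+nx_j$ and $S_{jj}=-1$ for some $j$ and $n$.
\end{lemma}

\begin{proof}
Here $\BB$ is self-dual. Let $\sigma$ be an automorphism inducing $(01)(23)$, and let $G$ be its matrix. Then $G^2=\pm1$.

\textbf{Case} (1) $G^2=1$. By \eqref{sym}, for some sign $\varepsilon$ we have $S_{11}=1$, $S_{12}=\varepsilon c$, $S_{13}=\varepsilon b$ and $S_{33}=S_{22}$. Orthogonality with row $0$ gives $a=-\varepsilon bc$ and
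\[b(1-c^2+S_{22})+cS_{23}=0,\qquad c(1-b^2+S_{22})+bS_{23}=0 .\]
Hence $(b^2-c^2)(1+S_{22})=0$. If $b^2=c^2$, the norm of row $2$ gives $(S_{22}+1)(S_{22}-b^2)=0$. So either $S_{22}=-1$ and $S_{23}=bc$, or $b^2=c^2=S_{22}$ and $S_{23}=-b/c$.

In both cases every character takes the value $b$ or $-1/b$ on $x_2$, so $x_2^2=1+(b-1/b)x_2$. In the second case $X_2$ and $f$ generate a symmetric subcategory, so $b$ is an integer. Then $a,b,c$ are all rational, contrary to hypothesis. Thus $S_{22}=-1$.

\textbf{Case} (2) $G^2=-1$. Now $G$ anticommutes with $s$. After exchanging $2$ and $3$ if necessary, \eqref{sym} gives $S_{11}=-1$, $S_{12}=c$, $S_{13}=-b$ and $S_{33}=-S_{22}$. Orthogonality with row $0$ gives
\[(b^2+c^2)S_{22}=c^2-b^2-2abc .\]
It suffices to show that $S_{jj}=\pm1$ for some $j\in\{2,3\}$. For then $c/b\in\{a,-1/a\}$, every character takes the value $a$ or $-1/a$ on $x_1$, and $x_1^2=1+(a-1/a)x_1$.

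The $G_\ell$ form a cyclic group of order $4$, so $G_\ell=\pm G$ for some $\ell$ local at a prime $p$. Either $p=2$ or $p\equiv1\pmod4$. In the latter case the orbit bound gives $p=5$ and $\tau_5^5=1$.

Suppose $p=5$. Then $\rho_5(-1)=-1$. By (R2), either $\tau_5$ has simple spectrum and $\BB$ is split, or $V=W\otimes U$, where $\rho_5$ acts irreducibly on the plane $W$ and the other factors act on $U$. In the second case the eigenspace of $\tau_5$ containing $e_0$ has the form $w\otimes U$, and it is spanned by $e_0$ and some $e_j$ with $j\in\{2,3\}$. The corresponding block of $s$ is a multiple of a unitary matrix. Its rows are proportional to $(1,d_j)$ and $(d_j,S_{jj})$, so $S_{jj}=-1$.

Now suppose that only $p=2$ occurs, so that $\Q(\hS)=\Q(\sqrt2)$. For the rest of the proof all $\ell$ are local at $2$. The matrix $G_{-1}$ commutes with $s$, so it is $\pm1$. Hence $G_\ell=\pm G$ for $\ell\equiv5\pmod8$, and $G_\ell=1$ for $\ell\equiv1\pmod{16}$. The orbit bound gives $\tau^{16}=1$, and by \eqref{sym} the matrix $\tau^2$ is constant on each orbit.

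By \eqref{rel} with $x=y=2$, the matrices $\tau^2$ and $\tau'^{\,2}$ commute. If $\tau^2$ were not scalar, the projection $E$ onto $\langle e_0,e_1\rangle$ would commute with $sEs$. But $EsEsE=\frac{1+a^2}\Delta E$ is not a projection. So $\tau=\lambda J$, where $J$ is a diagonal sign matrix with $Je_0=e_0$.

Put $J'=sJs$. By \eqref{rel} with $x=y=1$ we have $(J'J)^2=\pm G$. Hence $JGJ=G^{-1}=-G$, and the fixed space of $J$ is $\langle e_0,e_j\rangle$ for some $j\in\{2,3\}$. Let $Q$ be the block of $s$ on this space, and put $M=2Q^2-1$. Then $M$ is the restriction of $\frac12(JJ'+J'J)$, so $M^2=\frac12$. Also $\sigma(J')=sG^{-1}JGs=-J'$. So $\sigma(M)=-M$, and $\sqrt2M$ is rational.

If $M$ is scalar, the off-diagonal entry of $Q^2$ vanishes, and $S_{jj}=-1$. Otherwise $Q$ has eigenvectors $(k,l)$ and $(-l,k)$ with $k,l$ coprime integers. The squares of its eigenvalues $\mu_1,\mu_2$ are $(2\pm\sqrt2)/4$, and $s_{0j}=kl(\mu_1-\mu_2)/(k^2+l^2)$. Therefore
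\[\frac1{s_{0j}^2}=\frac{(k^2+l^2)^2}{k^2l^2}\,(2\pm\sqrt2).\]
This is an algebraic integer only if $kl=\pm1$. Then the diagonal entries of $Q$ agree, and $S_{jj}=1$.
\end{proof}

\subsection{$\hS$-matrices for rank $10$}
We prove Theorem \ref{main10}. Let $r=5$, and assume that $\BB$ is not split. By Lemma \ref{integral} and Theorem \ref{Strans}, the orbit of $0$ has size $2$, $3$ or $4$. In this subsection ``unique'' means unique up to relabeling, Galois conjugation and sign changes.

\begin{lemma}
If the orbit $O$ of $0$ has size $4$, then $\hS$ is unique, and it is the matrix of $\PSU(2)_{18}$.
\end{lemma}

\begin{proof}
The label $4$ is fixed and $\BB$ is self-dual. After a sign change, the $G_\ell$ act up to a global sign as the sum of the regular and trivial representations of $\Gal(\BB)$. Each nontrivial real character of $\Gal(\BB)$ occurs on a rational $s$-stable line. All $G_\ell$ are trivial on that line by Lemma \ref{basic}(b), so there is only one such character. Hence $\Gal(\BB)\cong\Z/4$, and a generator $G=G_\ell$ has eigenvalues $1,-1,-1,i,-i$. We can take $\ell$ local at a prime $p$. By the orbit bound, $p=2$, or $p=5$ and $\tau_5^5=1$.

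Suppose $p=2$. We may assume $\ell\equiv1\pmod4$. The subspace in Lemma \ref{basic}(e) is not $\C e_4$, so $\tau^8=1$ on $O$, and $\tau$ is constant on $O$. The plane $\ker(G^2+1)$ lies in the span of $O$ and is $s$-stable. So $\tau$ and $\tau'$ are scalar on it, and by \eqref{rel} so is $G$. This is a contradiction.

So $p=5$ and $G^2=\rho_5(-1)$. By (R2), the eigenspaces of $G^2$ are irreducible under $\rho_5$, of dimensions $3$ and $2$. The other factors act on them by scalars. After relabeling, they have bases $e_0+e_2,\,e_1+e_3,\,e_4$ and $e_0-e_2,\,e_1-e_3$. On these $\tau_5$ has eigenvalues $\zeta,\zeta^{-1},1$ and $\zeta,\zeta^{-1}$.

Given $\zeta$, the two real blocks of $s$ are determined up to the signs of the basis vectors and the sign of each block. The former amount to sign changes and relabeling. Changing $\zeta$, or the relative sign of the blocks, is a Galois conjugation. So $\hS$ is unique, and $\PSU(2)_{18}$ has an orbit of size $4$.
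\end{proof}

\begin{lemma}
If some orbit $O$ has size $3$, then $\hS$ is unique, and it is the $S$-matrix of the modular category $\PSU(3)_4$.
\end{lemma}

\begin{proof}
Let $k,l$ be the other two labels. By Lemma \ref{three}, the $e_i$ with $i\in O$ lie in an irreducible constituent $W$ of $\rho_p$ of level $7$ or $9$. It has multiplicity one, so it is $\rho$-stable. By (R3) and Lemma \ref{basic}(a), $W$ is spanned by these $e_i$ and a unit vector $z=\alpha e_k+\beta e_l$ with $\alpha\beta\ne0$.

The labels in $O$ are self-dual. So we can take $\alpha,\beta$ real, and $\kappa=\langle z,sz\rangle$ is real. Let $\lambda$ be the eigenvalue of $s$ on $W^\perp$, so that $\lambda^4=1$. For $i\in O$ we have
\[s_{kk}=\alpha^2\kappa+\beta^2\lambda,\qquad s_{kl}=\alpha\beta(\kappa-\lambda),\qquad s_{ik}^2=\tfrac13\alpha^2(1-\kappa^2),\]
and $\kappa^2$ is $\frac17$ or $0$. The $G_\ell$ preserve $W$. So if $k$ and $l$ are conjugate, then $\alpha^2=\beta^2=\frac12$.

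Suppose $k=0$. Then $k$ and $l$ are conjugate and $\lambda=\pm1$. For $i\in O$ we get $d_i=\pm2/(1\pm\sqrt7)$ in level $7$, and $d_i^2=\frac23$ in level $9$. Neither is integral. So $0\in O$. If $k$ is fixed, then $s_{0k}^2\in\Q$, so $\alpha^2$ is rational in all cases.

In level $9$, the numbers $|\chi_k(x_l)|^2=3\beta^2$ and $|\chi_l(x_k)|^2=3\alpha^2$ are integers, so they are $1$ and $2$ in some order. Then one of $1/s_{0k}^2$ and $1/s_{0l}^2$ equals $\frac92$, contradicting \eqref{codeg}.

In level $7$, if $k$ is fixed, then $\lambda=\pm1$ and $\chi_k(x_l)^2=\beta^2(4\pm\sqrt7)$ is irrational, a contradiction. So $\alpha^2=\frac12$ and $\chi_k(x_l)=(\pm1\pm\lambda\sqrt7)/2$. Integrality forces $\lambda=\pm i$. By (R3), $\hS$ is now unique. The category $\PSU(3)_4$ has rank $5$ and an orbit of size $3$ \cite{BNRW}, and the argument applies equally to $\PSU(3)_4\boxtimes\sVec$.
\end{proof}

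In the remaining cases $\Gal(\BB)\subset\langle(01),(23)\rangle$. The label $4$ is fixed, so $G_\ell^2=1$ and $G_\ell$ commutes with $s$ for every $\ell$.

\begin{lemma}\label{types}
In these cases $t^{120}=1$. If $t_k^{24}\ne1$, then the orbit of $k$ is a pair $\{k,l\}$, and one of $e_k\pm e_l$ is an eigenvector of $s$.
\end{lemma}

\begin{proof}
By the orbit bound, each $t_i$ has order dividing $48$ or $120$. Suppose $\tau^8\ne1$, and write $\tau^8=1-2E$. By Lemma \ref{basic}(a) and (e), $E$ is the projection onto a single orbit of size $2$. So $\tau^2$ is scalar on $EV$.

Every $\ell\equiv1\pmod8$ local at $2$ is a square, so $G_\ell=1$. Taking $(x,y)=(8,1),(2,1),(1,2)$ in \eqref{rel} gives
\[\tau^8\tau'=\tau'\tau^8,\qquad\tau^2\tau'=\tau'^{\,9}\tau^2,\qquad\tau\tau'^{\,2}=\tau'^{\,2}\tau^9 .\]
By the first relation, $EV$ is stable under $\tau'$. By the second, $\tau'^{\,8}=1$ on $EV$, that is, $EsE=0$. So the orbit is $\{2,3\}$. By the third, $\tau'$ is not scalar on $EV$. Thus $s^{-1}EV$ is a $\tau$-stable plane in $\langle e_0,e_1,e_4\rangle$ on which $\tau$ is not scalar. Since $\tau$ is constant on $\{0,1\}$, this plane contains $e_4$. Then $s_{04}=0$, a contradiction. Hence $t^{120}=1$.

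Now suppose $\tau_5\ne1$. As $\rho_5(-1)=\rho_5(h(2))^2=1$, the representation $\rho_5$ factors through $A_5$. By (R2), Lemma \ref{split} excludes a constituent of dimension $5$, and Lemma \ref{basic}(a) excludes one of dimension $4$. So there is a $\rho$-stable constituent of dimension $3$, and it contains $e_k$ and $e_l$. The involution $h(2)$ acts on it with eigenvalues $1,-1,-1$ and exchanges the lines of $e_k$ and $e_l$. Its fixed line is therefore spanned by one of $e_k\pm e_l$, and this line is $s$-stable.
\end{proof}

\begin{lemma}
The group $\Gal(\BB)$ is not $\langle(01)(23)\rangle$.
\end{lemma}

\begin{proof}
Suppose it is. Then $\BB$ is self-dual, and after a sign change each $G_\ell$ is a permutation matrix up to sign. Let $U$ be the span of
\[v_0=(e_0+e_1)/\sqrt2,\qquad v_2=(e_2+e_3)/\sqrt2,\qquad e_4 .\]
By Lemma \ref{basic}(b), the $G_\ell$ are trivial on $U$ and $s|_U$ is rational. So $\chi_4=(1,1,m,m,n)$ with $m,n\in\Z$, and $1/s_{04}^2=2+2m^2+n^2$ is a square. In particular $m\ne0$. Hence none of $v_0,v_2,e_4$ is an eigenvector of $s$. Neither is $e_0-e_1$ nor $e_2-e_3$, by Lemma \ref{basic}(b).

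Lemma \ref{types} now gives $t^{24}=1$, so $U$ and $U^\perp$ are $\rho$-stable. Lemma \ref{basic}(c), applied to $U^\perp$, gives $t_0\ne t_2$. If $U$ were irreducible, (R1) would give $\sqrt2\,|s_{04}|=\frac23$, although $s_{04}$ is rational. So $U$ contains a stable line $L$, and $t_4\in\{t_0,t_2\}$.

Write $\{v_0,v_2\}=\{v,v'\}$, where $v'$ has the same $t$-eigenvalue as $e_4$. Then $L\subset\langle v',e_4\rangle$. The number $\langle v,sv\rangle$ is rational, so it is $0$ by Lemma \ref{basic}(d). Thus $sv=\alpha v'+\beta e_4$ with $\alpha^2+\beta^2=1$, and $L$ is spanned by $\beta v'-\alpha e_4$. If $s=\lambda=\pm1$ on $L$, then
\[\langle e_4,sv\rangle=\beta,\qquad\langle e_4,sv'\rangle=-\lambda\alpha\beta\ne0,\qquad s_{44}=\lambda\alpha^2 .\]
If $v=v_0$, then $|m|=|\alpha|$ lies strictly between $0$ and $1$. If $v=v_2$, then $|m|=1/|\alpha|$ and $n^2=2/(m^2-1)$. Both are impossible for integers $m,n$.
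\end{proof}

\begin{lemma}\label{last}
If $(01)\in\Gal(\BB)$, then up to relabeling and sign changes
\begin{equation}\label{five}
\hS=\begin{pmatrix}1&a&b&b&d\\a&1&b&b&-d\\b&b&b\xi_+&b\xi_-&0\\b&b&b\xi_-&b\xi_+&0\\d&-d&0&0&a-1\end{pmatrix},\qquad
\xi_\pm=\frac{-u\pm\lambda\sqrt{u^2+4}}2,
\end{equation}
with parameters as in one row of the following table.
\[\begin{array}{c|c|c|c|c}
u&a&b&d&\lambda\\\hline
1&1&2&\sqrt{10}&\pm1\\
0&-1&\sqrt3&2&\pm1,\ \pm i\\
1&-4\pm\sqrt{15}&1+a&a-1&\pm1\\
2&5\pm2\sqrt6&(1+a)/2&a-1&\pm i
\end{array}\]
\end{lemma}

\begin{proof}
Write $(d_1,\dots,d_4)=(a,b,c,d)$. By Lemma \ref{transp}, after relabeling and a sign change, $(\eta_2,\eta_3,\eta_4)=(1,1,-1)$ and
\[d^2=2a+b^2+c^2 .\]
Orthogonality with row $0$ gives $\chi_4=(1,-1,0,0,v)$ with $v=(a-1)/d$. This character has no other conjugate, so $v\in\Z$, and $\Delta=d^2(v^2+2)$.

Neither of $e_0\pm e_1$ is an eigenvector of $s$. By Lemma \ref{types}, the plane $\langle e_0-e_1,e_4\rangle$ is $\rho$-stable, and $t^{24}=1$ on it. If $t$ were scalar on it, Lemma \ref{basic}(c) would make $s_{04}=\pm(v^2+2)^{-1/2}$ rational, which it is not. So Lemma \ref{basic}(d) applies with $\kappa^2=v^2/(v^2+2)$, and gives $v^2\in\{0,1\}$.

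Suppose $b^2\ne c^2$. By \eqref{sym}, $\Gal(\BB)=\langle(01)\rangle$. Lemma \ref{basic}(b), applied to $\langle e_0+e_1,e_2,e_3\rangle$, shows that $\Delta/b^2=k^2$ and $\Delta/c^2=l^2$ with positive integers $k,l$. We may assume $k<l$. By \eqref{codeg}, $k^2-2$ and $l^2-2$ are sums of two squares. So $k=2$ or $k\ge6$, and $l\ge6$. Now
\[\frac{2a}{c^2}=l^2\Bigl(\frac1{v^2+2}-\frac1{k^2}\Bigr)-1 .\]
The left side is at most $2$, because $c^2/a$ is a rational algebraic integer. This forces $v^2=1$, $k=2$, $l=6$ and $c^2=a$. Then $(a-1)^2=d^2=12a$, so $|c|=2\pm\sqrt3$. Moreover $|\chi_2(x_3)|=1$, so $|\chi_3(x_2)|=3$, and then $|\chi_3(x_3)|=5$. But $\chi_2,\chi_3,\chi_4$ all have zeros, so $\FPdim$ is $\chi_0$ or $\chi_1$. Thus $\FPdim(x_3)<4$, a contradiction.

So after sign changes we have $b=c$ and $u=(1+a)/b\ge0$. Orthogonality with row $0$ gives $S_{22}+S_{23}=S_{33}+S_{23}=-ub$. Hence $e_2-e_3$ is an eigenvector of $s$, and $\Delta=b^2(u^2+4)$. This gives \eqref{five} with $\lambda^4=1$. The number $-u=\chi_2(x_2+x_3)=\chi_3(x_2+x_3)$ is Galois invariant, so $u\in\Z$.

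The algebraic integer $w=b^2/a$ satisfies
\[w(u^2-2v^2)=2(v^2+2),\qquad a+a^{-1}+2=u^2w .\]
If $v=0$, then $a=1$ and $u\in\{1,2\}$. The value $u=2$ makes all dimensions rational, so $u=1$. If $v^2=1$, then $u^2-2$ divides $6$, so $u\in\{0,1,2\}$. These are the four rows of the table.

For $u=1$, integrality of $\xi_\pm$ forces $\lambda=\pm1$. For $u=2$ and $\lambda=\pm1$, formula \eqref{verl} gives $\hN_{22}^2=-1$ and $\hN_{23}^3=1$. No sign change makes both nonnegative, so $\lambda=\pm i$.
\end{proof}

Each row of the table gives a unique matrix, except the second, which gives one real and one non-real matrix. The Appendix lists a category realizing each of the five. This completes the proof of Theorem \ref{main10}.

\section{Fusion rules and equivalence classes}\label{fusion}

We now recover the categories from their $\hS$-matrices.

\begin{lemma}\label{psu}
Let $r\ge2$, and let $\BB$ have the $\hS$-matrix of $\PSU(2)_{4r-2}$. Then $\BB$ is ribbon equivalent to $\PSU(2)_{4r-2}$ or to its reverse.
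\end{lemma}

\begin{proof}
The naive fusion rules are
\[x_1x_j=x_{j-1}+x_j+x_{j+1}\quad(1\le j\le r-2),\qquad x_1x_{r-1}=x_{r-2}+2x_{r-1}.\]
Choose the representatives so that $X_1\subset X_1\otimes X_1$ and $X_{j+1}\subset X_1\otimes X_j$. Put $\eta_j=N_{1j}^j-N_{1j}^{fj}$.

For $2\le j\le r-2$ we have $\eta_j=\pm1$. In the notation of Lemma \ref{split}, $N_2^-=(N_1^-)^2-N_1^--1$ has $j$th diagonal entry $2-\eta_j$. This is at most $\hN_{2j}^j=1$ in absolute value, so $\eta_j=1$.

For $j=r-1$ we have $\eta_j\in\{0,\pm2\}$, and \eqref{verl} reads $\theta_1\theta_jS_{1j}=\theta_{j-1}d_{j-1}+\eta_j\theta_jd_j$. Here $|S_{1j}|=d_j|1-2\cos(\pi/2r)|<d_j$ and $d_{j-1}<d_j$. So $\eta_j=0$. Thus $\BB$ has the fusion rules of $\PSU(2)_{4r-2}$.

The spaces $\Hom(\one,X_1^{\otimes n})$ have dimensions $1,0,1,1,3$ for $0\le n\le4$. Rotation acts on the line $\Hom(\one,X_1^{\otimes3})$ by a cube root of unity. The half twist conjugates the rotation to its inverse, so this root is $1$. Hence the trivalent vertex generates, modulo negligible morphisms, a trivalent category in the sense of \cite{MPS}.

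By \cite[Theorem A]{MPS}, a trivalent category with $\dim\Hom(\one,X^{\otimes4})\le3$ and $d_X=q^2+1+q^{-2}\ne-1$ is $\SO(3)_q$. For our value of $d_1$ this is $\PSU(2)_{4r-2}$. It is a subquotient of $\BB$ with the same fusion rules, so a comparison of the dimensions of the Hom spaces shows that it is all of $\BB$. Since $q=e^{\pi i/4r}$ has order $8r\ge16$, its only braidings are the standard one and the reverse \cite[Corollary 8.8 and its proof]{MPS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintrans}]
Necessity follows from Theorem \ref{Strans} and Lemma \ref{psu}, since the reverse of $\PSU(2)_k$ is its complex conjugate. Conversely, $\PSU(2)_{2^n-2}$ is transitive, because the values $\chi_j(x_1)=1+2\cos(2\pi(2j+1)/2^n)$ are conjugate. Its field has $2$-power conductor, while the field of $\MM$ has odd conductor \cite{NWZ}. So the product is transitive.
\end{proof}

\begin{lemma}\label{metacat}
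Up to ribbon equivalence there are exactly $16$ super-modular categories with $\hS$-matrix \eqref{meta}. They are those of Theorem \ref{main8}(4).
\end{lemma}

\begin{proof}
Let $\BB$ be such a category. Choose $z=X_1$ with $\theta_z=1$, and $Y=X_2$ with $Y\subset Y\otimes Y$. The object $z$ centralizes $Y$ and has double braiding $-1$ with $X_3$. Comparing twists gives $zY\cong Y$ and $zX_3\cong fX_3$. Together with the naive fusion rules, this yields
\[Y\otimes Y\cong\one\oplus z\oplus Y,\qquad X_3\otimes X_3\cong\one\oplus fz\oplus Y\oplus fY .\]
So $\BB$ is not split. Its universal grading group is $\Z/2$, with $X_3$ and $fX_3$ in the nontrivial component. It therefore has two spherical structures, and we work with the positive one.

Let $\CC$ be a minimal extension. It has dimension $48$, so the centralizer of $Y$ in $\CC$ has dimension $8$. The even part of this centralizer is $\{\one,z,f,fz\}$, so its odd part has dimension $4$. Every odd simple object $\alpha$ in it defines the same character of $K_0(\BB)$, namely $f\mapsto-1$, $z\mapsto1$, $Y\mapsto2$, $X_3\mapsto0$. But unitarity of the $S$-matrix of $\CC$ gives
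\[\sum_{X\in\BB}S_{X,\alpha}\overline{S_{X,\alpha'}}=0\qquad\text{for odd }\alpha'\notin\{\alpha,f\alpha\}.\]
So the odd part is a single orbit $\{\alpha,f\alpha\}$. It consists of one object of dimension $2$ or two of dimension $\sqrt2$.

Stacking with an Ising category turns the first case into the second. If then $\alpha^*\cong f\alpha$, we stack with $\CC(\Z/4,q)$, whose generator we call $g$. The image of $\alpha\boxtimes g$ is self-dual. So we may assume that $\alpha$ is self-dual of dimension $\sqrt2$. It generates an Ising category $\II=\{\one,\psi,\alpha\}$, which is modular \cite[Appendix B]{DGNO}.

Thus $\CC\simeq\MM\boxtimes\II$ and $f=z'\boxtimes\psi$, where $z'\in\MM$ is a boson. It is nontrivial because $\BB$ is not split. If $\MM=\MM_0\oplus\MM_1$ is the grading defined by $z'$, then
\[\BB=(\MM_0\boxtimes\langle\psi\rangle)\oplus(\MM_1\boxtimes\alpha).\]
This must be the universal grading of $\BB$. So the dimensions in $\MM_0$ are $1,1,2$, and $\MM_1$ consists of two objects $W,z'W$ of dimension $\sqrt3$. These have opposite twists, so they are self-dual. Hence $\MM$ has the fusion rules of $\SU(2)_4$.

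By \cite{FK}, such a braided category is a semisimplified Temperley--Lieb category whose Kauffman variable $A$ is a primitive $24$th root of unity. Twisting $\MM$ by an abelian $3$-cocycle of the grading group $\Z/2$, and $\II$ by its inverse, does not change $\BB$. These twists multiply $A$ by the powers of $i$. So we may take $\MM$ to be $\SU(2)_4$ or its reverse. Conversely, every such pair $\MM,\II$ gives the matrix \eqref{meta}.

There are eight braided Ising categories, indexed by the primitive $16$th root of unity $\theta_\alpha$ \cite[Appendix B]{DGNO}. The twist $A\mapsto-A$ changes the sign of $\theta_\alpha$. It gives a category equivalent to $\MM$, through $W\mapsto z'W$. So there are at most $2\cdot4$ braided categories $\BB$. They are distinguished by $\theta_Y=e^{\pm2\pi i/3}$ and $\theta_{X_3}^2=\theta_W^2\theta_\alpha^2$. Each has two spherical structures, and the positive one is unitary.
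\end{proof}

\begin{proof}[Proof of Theorem \ref{main8}]
A super-modular category of rank $4$ is pointed or transitive, by Lemma \ref{integral}. By Theorem \ref{maintrans} it is therefore split or a Galois conjugate of $\PSU(2)_6$.

Let $\BB$ have rank $8$. If it is transitive, Theorem \ref{maintrans} places it in (1) or (2). Otherwise we apply Theorem \ref{S8}. Split categories are in (1), and Lemma \ref{metacat} gives (4). In the remaining case, $X_j$ and $f$ generate a super-modular subcategory $\DD$ of rank $4$. Then $\BB\simeq\DD\boxtimes_{\sVec}\DD'$ with $\DD'$ of rank $4$, so $\BB$ is in (1) or (3).

It remains to count. For $\PSU(2)_{14}$, the dimension of $X_1$ has four conjugates. Each allows two braidings, distinguished by $\theta_1$. This gives eight categories, two of them unitary.

For $\PSU(2)_6$, either of $X_1$ and $fX_1$ can serve as the generator in Lemma \ref{psu}, and their twists are $i$ and $-i$. So this category is equivalent to its reverse. It has exactly two Galois conjugates, with $d_1=1\pm\sqrt2$. They give three products in (3), distinguished by their dimensions.

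Finally, in each category of (2)--(4), some tensor square of a simple object contains both $Z$ and $fZ$ for a simple $Z$. So none of them is split. None has a modular subcategory of rank $2$, since that would require a semion or an object of Frobenius--Perron dimension $(1+\sqrt5)/2$. Hence all of them are prime.
\end{proof}

\section*{Appendix}

\subsection*{Quantum groups}
The category $\PSU(2)_k$ is the integer spin part of $\SU(2)_k$. It is modular for odd $k$. For $k=4r-2$ it is super-modular of rank $2r$, with
\[S_{ij}=\frac{\sin((2i+1)(2j+1)\pi/4r)}{\sin(\pi/4r)},\qquad\theta_j=e^{2\pi\sqrt{-1}\,j(j+1)/4r},\qquad0\le i,j<r .\]
Similarly, $\PSU(3)_4$ is the adjoint subcategory of $\SU(3)_4$. The product $\PP\boxtimes_{\sVec}\tilde\PP$ is the de-equivariantization of $\PP\boxtimes\tilde\PP$ by the boson $f\boxtimes f$.

\subsection*{Metaplectic examples}
We write $z$ for the boson of $\SU(2)_4$ or $\SO(5)_2$. We write $\psi$ for the fermion of an Ising category $\II$, or of the pointed modular category $\CC(\Z/4,q)$ with $q(x)=e^{\pi ix^2/4}$. Then $z\boxtimes\psi$ is a fermion, and its centralizer is super-modular. The example obtained from $\SO(12)_2$ in \cite{BPRZ} has the matrix \eqref{meta}, so it belongs to family (4) of Theorem \ref{main8}.

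\subsection*{Realizations of the matrices in Lemma \ref{last}}
The last two categories below come from centers of near-group categories for the groups $\Z/6$ and $\Z/2\times\Z/4$ \cite{RSZ}. Their data first appeared in \cite{CKSY}.
\[\begin{array}{c|l|l}
\text{row}&\text{category}&\text{dimensions}\\\hline
1&\langle z\boxtimes\psi\rangle'\subset\SO(5)_2\boxtimes\II&1,\ 1,\ 2,\ 2,\ \sqrt{10}\\
2,\ \lambda=\pm1&\SU(2)_4\boxtimes\sVec&1,\ 1,\ \sqrt3,\ \sqrt3,\ 2\\
2,\ \lambda=\pm i&\langle z\boxtimes\psi\rangle'\subset\SU(2)_4\boxtimes\CC(\Z/4,q)&1,\ 1,\ \sqrt3,\ \sqrt3,\ 2\\
3&\text{near-group, }\Z/6&1,\ 4+\sqrt{15},\ 3+\sqrt{15},\ 3+\sqrt{15},\ 5+\sqrt{15}\\
4&\text{near-group, }\Z/2\times\Z/4&1,\ 5+2\sqrt6,\ 3+\sqrt6,\ 3+\sqrt6,\ 4+2\sqrt6
\end{array}\]

\end{document}
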